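\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\lb}{\lambda}
\newcommand{\Lb}{\Lambda}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\IN}{\underline{\mathtt{IN}}}
\newcommand{\dvee}{\mathbin{\underline{\vee}}}
\newcommand{\dbot}{\underline{\bot}}
\newcommand{\at}{\mathbin{@}}
\newcommand{\intro}[1]{\mathsf{I}_{#1}\,u.\,}
\newcommand{\ipc}{\mathbf{IPC}}
\newcommand{\fat}{\mathbf{F}_{\mathbf{at}}}
\newcommand{\f}{\mathbf{F}}
\newcommand{\om}[1]{#1^{\lozenge}}
\newcommand{\too}{\twoheadrightarrow}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{con}{Convention}

\begin{document}

\begin{frontmatter}

\title{A short proof that the commuting conversions of $\ipc$ can be avoided}
\author{Claude}
\date{Autonomous unpublished manuscript}

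\begin{abstract}
Esp\'{\i}rito Santo and Ferreira found a translation of $\ipc$ into atomic
system $\f$ that simulates $\beta\eta$-reduction and sends the two sides of
each commuting conversion to the same term. Their proof takes the eight
commuting conversions one at a time, and the conversion for implication calls
for a long analysis of free variables. In this paper we prove the same theorem,
for the same translation, from six short lemmas. We observe that the translated
terms belong to a class, given by a one-line grammar, on which reduction ``on
the fly'' commutes with substitution for a fresh variable. All eight
conversions then follow from one equation, and the analysis of free variables
disappears.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Intuitionistic Propositional Calculus ($\ipc$) can be interpreted in $\fat$,
the fragment of system $\f$ where quantifiers are instantiated with variables
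only \cite{F06,FF13}. Since $\fat$ has no commuting conversions, one asks what
becomes of those of $\ipc$. Under the embeddings of \cite{FF09,ESF20,PTP22},
the two sides of such a conversion receive translations that are convertible,
in a suitable equational theory, but in general distinct. Esp\'{\i}rito Santo
and Ferreira \cite{ESF25} defined an embedding $\om{(\cdot)}$ under which they
coincide, while $\beta$- and $\eta$-steps are still simulated. This is their
\emph{simulation theorem}. Translations into continuation-passing style were
already known to erase commuting conversions \cite{dG02,W08}, but
$\om{(\cdot)}$ does so while keeping the Russell-Prawitz translation of
formulas.

The embedding rests on an operator $M\at U$, which forms the elimination $MU$
and contracts it at once if it is a redex, in the spirit of Plotkin's treatment
of administrative redexes \cite{P75}. The difficulty is that $@$ commutes with
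substitution only up to reduction, whereas the theorem asks for identities. The
proof in \cite{ESF25}, the only one we know of, comprises twenty-eight
lemmas.\footnote{All references to numbered items of \cite{ESF25} are to the
arXiv version of February 2024.} Nine of them serve the conversion that moves
an application into a case distinction. For this conversion the authors
introduce three properties of terms ($z$-special, var-special and
pair-special), each quantifying over all lists of arguments, and establish them
together with an exact computation of sets of free variables.

In this paper we replace that analysis by a syntactic remark. Call a term
\emph{guarded} if, going down from its root through abstractions and pairs, one
always arrives at an elimination and never at a variable. Every translated term
is a variable or is guarded, and $@$ turns such terms into guarded ones. A
substitution can change the behaviour of $M\at U$ only when $M$ is the variable
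being replaced, so guarded terms are immune to the difficulty. A second
simplification is to regard the elimination of absurdity as a case distinction
with no branches, and to extend $@$ to all the eliminations of $\ipc$. The
eight commuting conversions become a single rule, which we verify once.
Fig.~\ref{fig:summary} compares the two proofs.

\begin{figure}[t]
\caption{The lemmas of this paper, and the results of \cite{ESF25} whose role
they take over. None of the latter is used here.}\label{fig:summary}
\begin{center}
\begin{tabular}{lll}
Here & Subject & In \cite{ESF25}\\ \hline
Lemma \ref{lem:guard} & the invariant & Lemmas 4--6, 23, 25--28\\
Lemma \ref{lem:compat} & $@$ and reduction & Lemmas 7, 8\\
Lemma \ref{lem:subst} & $@$ and substitution & Lemmas 9, 10, 12, 24\\
Lemma \ref{lem:comm} & commuting conversions & Lemmas 16--21, Theorem 2\\
Lemma \ref{lem:betaeta} & $\eta$-rules and $\beta_\vee$ & Lemmas 3, 14, 15\\
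Lemma \ref{lem:trans} & $\om{(\cdot)}$ and substitution & Lemmas 11, 22
\end{tabular}
\end{center}
\end{figure}

The translation and the theorem are due to Esp\'{\i}rito Santo and Ferreira.
Our treatment of the $\beta$- and $\eta$-rules is a condensed form of theirs,
and the last calculation in Lemma \ref{lem:comm} follows the pattern of their
Lemmas 20 and 21. A uniform notation for eliminations is customary in work on
commuting conversions \cite{JM03,DN03,W08}, and the decomposition of a term
into outer introductions and the terms below them appears in \cite{DN03}. For
the pure $\lb$-calculus, the operator $@$ and analogues of Lemmas
\ref{lem:compat} and \ref{lem:trans} occur in the confluence proof of
\cite{NOS16}, which follows Dehornoy and van Oostrom. What we add is the
invariant, and its use to obtain all the commuting conversions from one
substitution lemma.

Section \ref{sec:systems} fixes the two systems and Section \ref{sec:embedding}
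the translation. The theorem is proved in Section \ref{sec:simulation}. Section
\ref{sec:discussion} comments on strictness and on the role of typing, and
Section \ref{sec:final} contains closing remarks.

\section{Systems}\label{sec:systems}

Expressions are identified up to renaming of bound variables, and $=$ denotes
this identity. The compatible closure of a rule $R$ is $\to_R$. Its reflexive,
transitive and reflexive-transitive closures are $\to_R^=$, $\to_R^+$ and
$\to_R^*$. The \emph{index} $i$ ranges over $\{1,2\}$. Type annotations are
left out where they play no part.

\subsection{System $\ipc$}

The syntax is
\[
\begin{array}{lrcl}
\text{types} & A,B,C,D &::=& X\mid\bot\mid A\supset B\mid A\wedge B\mid A\vee B\\
\text{terms} & M,N,P,Q &::=& x\mid\lb x^A.M\mid\pair MN\mid\inj_i(M,A,B)\mid ME\\
\text{eliminators} & E &::=& U\mid [K]_C\\
\text{arguments} & U &::=& N\mid 1\mid 2\\
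\text{branch lists} & K,L &::=& \text{(empty)}\mid x^A.P,\,y^B.Q
\end{array}
\]
with the usual typing rules of natural deduction. Here $M[\,]_C$ is the term
$\mathsf{abort}(M,C)$ of \cite{ESF25}, and $M[x^A.P,y^B.Q]_C$ is
$\mathsf{case}(M,x^A.P,y^B.Q,C)$.

We call $P$ and $Q$ the \emph{branches} of the list $K=x.P,y.Q$ and of $[K]_C$.
The empty list and the other eliminators have no branches. An operation on terms
acts on a list by acting on each branch, avoiding capture. For instance, $KE$
is $x.PE,\,y.QE$ for the list just mentioned, and is empty if $K$ is empty.

The type $D\cdot E$, which results from eliminating $D$ with $E$, is defined in
the following cases:
\[
\begin{array}{rclcrcl}
(A\supset B)\cdot N&=&B &\quad& \bot\cdot[\,]_C&=&C\\
(A_1\wedge A_2)\cdot i&=&A_i && (A\vee B)\cdot[x^A.P,y^B.Q]_C&=&C.
\end{array}
\]
The reduction rules are in Fig.~\ref{fig:rules}. In rule $(\gamma)$ there are
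two forms of $K$ and four forms of $D$. The eight combinations are exactly the
commuting conversions of \cite{ESF25}: $\pi_\supset$, $\pi_\wedge$, $\pi_\vee$,
$\pi_\bot$ when $K$ has two branches, and $\varpi_\supset$, $\varpi_\wedge$,
$\varpi_\vee$, $\varpi_\bot$ when $K$ is empty.

\begin{figure}[t]
\caption{Reduction in $\ipc$}\label{fig:rules}
\[
\begin{array}{ll}
(\beta_\supset) & (\lb x.P)Q\to[Q/x]P\\
(\beta_\wedge) & \pair{P_1}{P_2}i\to P_i\\
(\beta_\vee) & \inj_i(Q,A,B)[x_1^A.P_1,x_2^B.P_2]_C\to[Q/x_i]P_i\\[1ex]
(\eta_\supset) & \lb x.Px\to P\qquad(x\text{ not free in }P)\\
(\eta_\wedge) & \pair{P1}{P2}\to P\\
(\eta_\vee) & P[x^A.\inj_1(x,A,B),\,y^B.\inj_2(y,A,B)]_{A\vee B}\to P\\[1ex]
(\gamma) & (P[K]_D)E\to P[KE]_{D\cdot E}\qquad(D\cdot E\text{ defined})
\end{array}
\]
\end{figure}

\subsection{System $\fat$}

The syntax is
\[
\begin{array}{lrcl}
\text{types} & A,B,C,D &::=& X\mid A\supset B\mid A\wedge B\mid\forall X.A\\
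\text{terms} & M,N,P,Q &::=& x\mid\lb x^A.M\mid\pair MN\mid\Lb X.M\mid MU\\
\text{arguments} & U &::=& N\mid 1\mid 2\mid X
\end{array}
\]
with the typing rules of system $\f$ with products. Terms $MU$ are
\emph{eliminations}; abstractions of both kinds and pairs are
\emph{introductions}. The rules $\beta$ are $\beta_\supset$, $\beta_\wedge$ and
$(\Lb X.M)Y\to[Y/X]M$. The rules $\eta$ are $\eta_\supset$, $\eta_\wedge$ and
$\Lb X.MX\to M$, for $X$ not free in $M$. The word \emph{redex}, unqualified,
means $\beta$-redex.

We take three elementary facts about $\fat$ for granted. A substitution maps a
$\beta$- or $\eta$-redex and its contractum to a redex of the same rule and its
contractum. If $N\to_R N'$, then $[N/x]M\to_R^*[N'/x]M$. Finally,
$\beta$-reduction preserves types.

\begin{con}
The terms of $\ipc$ in Theorem \ref{thm:simulation} and Corollary
\ref{cor:head} are proofs, that is, typable terms. Elsewhere terms are
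arbitrary, unless a type is mentioned. Section \ref{sec:discussion} treats the
theorem for untypable terms.
\end{con}

\section{The optimized embedding}\label{sec:embedding}

We restate the translation of \cite{ESF25} in the notation above, and then
locate the obstacle that the proof has to overcome.

\subsection{The translation}

\begin{defn} In $\fat$, with $X$ and $w$ fresh:
\begin{enumerate}
\item $\dbot:=\forall X.X$ and
$A\dvee B:=\forall X.((A\supset X)\wedge(B\supset X))\supset X$.
\item $\IN_i(M,A,B):=\Lb X.\lb w^{(A\supset X)\wedge(B\supset X)}.(wi)M$.
\end{enumerate}
\end{defn}

Branch lists and eliminators are formed over $\fat$ as they were over $\ipc$,
although $[K]_C$ is now only a notation and is not part of any term. The type
$D\cdot E$ is defined as before, with $\dbot$ and $\dvee$ in place of $\bot$
and $\vee$, and with the further clause $(\forall X.A)\cdot Y=[Y/X]A$.

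To treat the three connectives of $\fat$ together, we write, for $C$ not
atomic,
\[
\intro C M_u:=\left\{
\begin{array}{ll}
\lb z^A.M_z&\text{if }C=A\supset B\\
\pair{M_1}{M_2}&\text{if }C=A\wedge B\\
\Lb Z.M_Z&\text{if }C=\forall X.A.
\end{array}\right.
\]
Thus $u$ stands for a fresh term variable $z$, for each of the two indices, or
for a fresh type variable $Z$. In all cases $u$ is an argument, and $C\cdot u$
is defined and has fewer connectives than $C$. ``Induction on $C$'' always
refers to the number of connectives.

\begin{defn}\label{def:at}
In $\fat$, $M\at U$ is the contractum of $MU$ if this term is a redex, and is
$MU$ otherwise. The term $M\at[K]_C$ is defined by recursion on $C$, with $@$
associating to the left:
\begin{align*}
M\at[\,]_X&=M\at X\\
M\at[x^A.P,y^B.Q]_X&=M\at X\at\pair{\lb x^A.P}{\lb y^B.Q}\\
M\at[K]_C&=\intro C M\at[K\at u]_{C\cdot u}\qquad(C\text{ not atomic}).
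\end{align*}
\end{defn}

Writing out the three cases of $\mathsf I_C$ gives, clause for clause, the
definitions in \cite{ESF25} of $\underline{\mathtt{ABORT}}(M,C)$ (for $K$
empty) and of $\underline{\mathtt{CASE}}(M,x.P,y.Q,C)$ (for $K=x.P,y.Q$). Note
that
\begin{equation}\label{eq:at}
MU\to_\beta^= M\at U.
\end{equation}

\begin{defn}[Optimized translation \cite{ESF25}]\label{def:translation}
The type $\om A$ is obtained from $A$ by replacing $\bot$ with $\dbot$ and
$\vee$ with $\dvee$. On terms, with $w$ fresh,
\begin{align*}
\om x&=x\\
\om{(\lb x^A.M)}&=\lb w^{\om A}.(\lb x^{\om A}.\om M)w\\
\om{\pair MN}&=\pair{\pair{\om M}{\om N}1}{\pair{\om M}{\om N}2}\\
\om{\inj_i(M,A,B)}&=\IN_i(\om M,\om A,\om B)\\
\om{(ME)}&=\om M\at\om E,
\end{align*}
where $\om E$ is obtained by translating the terms and types in $E$.
\end{defn}

Neither $@$ nor the translation creates free variables.

\begin{prop}\label{prop:typing}
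In $\fat$, $M\at U$ obeys the typing rule of $MU$. If $\Gamma\vdash M:A$ in
$\ipc$, then $\om M$ has type $\om A$ in the translated context.
\end{prop}
\begin{proof}
The first claim follows from (\ref{eq:at}). Next, $M\at[K]_C$ obeys the
elimination rule for absurdity or disjunction, read with $\dbot$ or $\dvee$, by
induction on $C$. For $C$ atomic, use the first claim once or twice. Otherwise
the branches of $K\at u$ have type $C\cdot u$, hence so has
$M\at[K\at u]_{C\cdot u}$, and $\mathsf I_C$ yields type $C$. The second claim
now follows by induction on the derivation.
\end{proof}

\subsection{The obstacle}

The image of rule $(\gamma)$ is the equation
\begin{equation}\label{eq:comm}
M\at[K]_D\at E=M\at[K\at E]_{D\cdot E}.
\end{equation}
For arbitrary terms of $\fat$ it fails, as an example from \cite{ESF25} shows.
Let $D=(X\supset X)\supset(X\supset X)$, let both branches of $K$ be $\lb w.w$,
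and let $E$ be an abstraction $N$. In the computation of $M\at[K]_D$ each
branch becomes $(\lb w.w)\at z\at z'=z\at z'=zz'$. The left side of
(\ref{eq:comm}) substitutes $N$ for $z$ afterwards, and so contains the redex
$Nz'$. On the right side this redex has been contracted.

The cause is that the fresh variable $z$ came to stand to the left of an $@$.
We shall see that this cannot happen when we start from translated terms.

\section{The simulation theorem}\label{sec:simulation}

We first establish the invariant and two properties of $@$. We then derive the
rules of $\ipc$ inside $\fat$, and finally assemble the theorem.

\subsection{Preliminary results}

\begin{defn}
The \emph{guarded} terms of $\fat$ are given by
\[
G,G'::=MU\mid\lb x^A.G\mid\pair G{G'}\mid\Lb X.G,
\]
where $M$ and $U$ are arbitrary. A term is \emph{tame} if it is guarded or is a
variable.
\end{defn}

In particular, a guarded term is never a variable.

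\begin{lem}[Invariant]\label{lem:guard}\leavevmode
\begin{enumerate}
\item In $\fat$, if $M$ is tame then $M\at E$ is guarded.
\item For every $M$ in $\ipc$, $\om M$ is tame.
\end{enumerate}
\end{lem}
\begin{proof}
1. Substitution maps eliminations to eliminations, hence guarded terms to
guarded terms. Let $E=U$. If $MU$ is not a redex, then $M\at U=MU$ is guarded.
If it is a redex, then $M$ is a guarded introduction, and $M\at U$ is an
immediate subterm of $M$ or a substitution instance of one, so it is guarded.
As for $M\at[K]_C$, it is built by introductions from terms of the form
$M\at X$ or $M\at X\at N$, and these are guarded by what we have just shown.

2. By induction on $M$. The second, third and fourth clauses of Definition
\ref{def:translation} visibly produce guarded terms, and item 1 covers the last
clause.
\end{proof}

\begin{lem}[Compatibility]\label{lem:compat}
In $\fat$, let $\too$ be $\to_\beta^*$ or $\to_{\beta\eta}^*$, extended to
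eliminators by reducing the terms in them. If $M\too M'$ and $E\too E'$, then
$M\at E\too M'\at E'$.
\end{lem}
\begin{proof}
Case $E=U$. It suffices to consider a single step, in $M$ or in $U$. If $MU$ is
not a redex, then $M\at U=MU\too M'U'\too M'\at U'$ by (\ref{eq:at}). Suppose
$MU$ is a redex, so that $M$ is an introduction. A step at the root of $M$ is
then an $\eta$-step, and $M\at U=M'U\too M'\at U$ by (\ref{eq:at}). After any
other step, $M'U'$ is a redex of the same kind as $MU$. The contractum of $MU$
reduces to that of $M'U'$, because substitution and the selection of a
component preserve $\too$.

Case $E=[K]_C$. By induction on $C$. If $C$ is atomic, use the first case once
or twice. Otherwise the first case gives $K\at u\too K'\at u$, and we apply the
induction hypothesis (IH) under $\mathsf I_C$.
\end{proof}

\begin{lem}[Substitution]\label{lem:subst}
In $\fat$, let $\sigma$ substitute a term for a term variable $v$, or a type
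variable for a type variable $v$. Then
\[
\sigma(M\at E)\to_\beta^*(\sigma M)\at(\sigma E).
\]
The two sides are equal under the hypothesis
\begin{itemize}
\item[$(*)$] $M$ and the branches of $E$ are tame and different from $v$.
\end{itemize}
\end{lem}
\begin{proof}
Case $E=U$. If $M=v$, the left side is $(\sigma M)(\sigma U)$ and (\ref{eq:at})
applies. If $M\neq v$, then $\sigma$ changes neither the outermost form of $M$
nor the kind of $U$ (term, index or type variable). Hence $MU$ is a redex
exactly when $\sigma(MU)$ is, and the two sides are equal because contraction
commutes with substitution.

Case $E=[K]_C$. By induction on $C$. If $C$ is a variable $X$, then so is
$\sigma C$, and we use the first case once or twice, together with Lemma
\ref{lem:compat}. Under $(*)$ each use gives an equality, since $M\neq v$ and
$M\at X$ is guarded. If $C$ is not atomic, then
\[
\begin{array}{cll}
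&\sigma(M\at[K]_C)\\
=&\intro{\sigma C}\sigma(M\at[K\at u]_{C\cdot u})
   &\text{($u$ is fresh or an index)}\\
\to_\beta^*&\intro{\sigma C}(\sigma M)\at[\sigma(K\at u)]_{(\sigma C)\cdot u}
   &\text{(by IH)}\\
\to_\beta^*&\intro{\sigma C}(\sigma M)\at[(\sigma K)\at u]_{(\sigma C)\cdot u}
   &\text{(first case, Lemma \ref{lem:compat})}\\
=&(\sigma M)\at[\sigma K]_{\sigma C}.
\end{array}
\]
Assume $(*)$. The branches of $K\at u$ are guarded by Lemma \ref{lem:guard}, so
$(*)$ holds again where IH is used, and the first reduction is an equality. So
is the second, since no branch of $K$ is $v$.
\end{proof}

\subsection{Admissible reduction rules}

\begin{lem}[Admissible $\gamma$]\label{lem:comm}
In $\fat$, suppose that $D\cdot E$ is defined, and that $M$ and the branches of
$K$ and of $E$ are tame. Then
\[
M\at[K]_D\at E=M\at[K\at E]_{D\cdot E}.
\]
\end{lem}
\begin{proof}
Case $E=U$. Here $D$ is not atomic, and
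$M\at[K]_D=\intro D M\at[K\at u]_{D\cdot u}$. If $U$ is an index, it selects
the required component of this pair. Otherwise $u$ is a fresh variable and,
with $\sigma=[U/u]$,
\begin{align*}
M\at[K]_D\at U&=\sigma(M\at[K\at u]_{D\cdot u})\\
&=M\at[\sigma(K\at u)]_{D\cdot U}\\
&=M\at[K\at U]_{D\cdot U}.
\end{align*}
The last two equalities are by Lemma \ref{lem:subst}. Its hypothesis $(*)$
holds because $M$ and the branches of $K$ are tame and do not contain $u$,
while the branches of $K\at u$ are guarded.

Case $E=[L]_C$. By induction on $C$. By Lemma \ref{lem:guard}, the lists
$K\at X$ and $L\at u$ that arise have tame branches.

Let $C=X$. If $L$ is empty, then $D=\dbot$ and the operation
$(\cdot)\at[L]_X$ is $(\cdot)\at X$. Otherwise $D=A\dvee B$ and the operation
is $(\cdot)\at X\at N$, for a pair $N$ determined by $L$. Since
$\dbot\cdot X=X$ and $((A\dvee B)\cdot X)\cdot N=X$, the claim follows from the
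first case, used once or twice.

If $C$ is not atomic, then
\[
\begin{array}{cll}
&M\at[K]_D\at[L]_C\\
=&\intro C M\at[K]_D\at[L\at u]_{C\cdot u}
   &\text{(by Definition \ref{def:at})}\\
=&\intro C M\at\bigl[K\at[L\at u]_{C\cdot u}\bigr]_{C\cdot u}
   &\text{(by IH)}\\
=&\intro C M\at\bigl[K\at[L]_C\at u\bigr]_{C\cdot u}
   &\text{(by the first case)}\\
=&M\at\bigl[K\at[L]_C\bigr]_C
   &\text{(by Definition \ref{def:at}).}
\end{array}
\]
The first case is used here in the form
$P\at[L]_C\at u=P\at[L\at u]_{C\cdot u}$, for each branch $P$ of $K$.
\end{proof}

\begin{lem}[Admissible $\eta$ and $\beta_\vee$]\label{lem:betaeta}
In $\fat$, write $\IN_i(Q)$ for $\IN_i(Q,A,B)$.
\begin{enumerate}
\item If $P$ has a non-atomic type $C$, then $\intro C P\at u\to_\eta^=P$.
\item If $P_i$ has type $C$, then
$\IN_i(Q)\at[x_1.P_1,x_2.P_2]_C\to_{\beta\eta}^+[Q/x_i]P_i$.
\item If $P$ has type $A\dvee B$, then
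$P\at[x.\IN_1(x),y.\IN_2(y)]_{A\dvee B}\to_{\beta\eta}^*P$.
\end{enumerate}
\end{lem}
\begin{proof}
1. If $Pu$ is not a redex, the left side is an $\eta$-redex with contractum
$P$. Otherwise $P$ is an introduction for the main connective of $C$, and the
left side is $P$ itself. (When $P$ is a $\lb$-abstraction, the two annotations
agree because $P$ has type $C$.)

2. By induction on $C$. If $C$ is atomic, the left side is
$(\pair{\lb x_1.P_1}{\lb x_2.P_2}i)Q$, and two $\beta$-steps suffice.
Otherwise, by IH, the left side reduces in at least one step to
\[
\intro C[Q/x_i](P_i\at u)=[Q/x_i](\intro C P_i\at u),
\]
which reduces to $[Q/x_i]P_i$ by item 1.

3. The left side unfolds to
$\Lb X.\lb w.\,P\at X\at\pair{\lb x.(w1)x}{\lb y.(w2)y}$, and the pair
$\eta$-reduces to $w$. By Lemma \ref{lem:compat} the whole term reduces to
$\Lb X.\lb w.\,P\at X\at w$. Now apply item 1 to $P\at X$ and then to $P$.
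\end{proof}

\subsection{Proof of the simulation theorem}

\begin{lem}\label{lem:trans}
For $P,Q$ in $\ipc$, $[\om Q/x]\om P\to_\beta^*\om{([Q/x]P)}$.
\end{lem}
\begin{proof}
By induction on $P$, with $\sigma=[\om Q/x]$. For a variable the two sides are
equal. An abstraction, pair or injection is translated by placing the
translated subterms in a fixed context, through which $\sigma$ passes, so IH
suffices. If $P=ME$, then
\[
\sigma(\om M\at\om E)\to_\beta^*(\sigma\om M)\at(\sigma\om E)
\to_\beta^*\om{([Q/x]M)}\at\om{([Q/x]E)},
\]
first by Lemma \ref{lem:subst}, and then by IH and Lemma \ref{lem:compat}.
\end{proof}

\begin{thm}[Simulation; Theorem 1 of \cite{ESF25}]\label{thm:simulation}
Suppose $M\to_RN$ in $\ipc$. Then, in $\fat$:
\begin{enumerate}
\item $\om M\to_\beta^*\om N$, if $R$ is $\beta_\supset$ or $\beta_\wedge$.
\item $\om M\to_{\beta\eta}^*\om N$, if $R$ is $\beta_\vee$, $\eta_\supset$,
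$\eta_\wedge$ or $\eta_\vee$.
\item $\om M=\om N$, if $R$ is any of the eight commuting conversions.
\end{enumerate}
\end{thm}
\begin{proof}
Each clause of Definition \ref{def:translation} preserves $\to_\beta^*$,
$\to_{\beta\eta}^*$ and $=$ in the translated subterms; for the last clause we
use Lemma \ref{lem:compat}. So we may assume that the step is at the root of
$M$, and use the notation of Fig.~\ref{fig:rules}. Proposition
\ref{prop:typing} supplies the typing hypotheses of Lemma \ref{lem:betaeta}.

Case $\beta_\supset$. We have
$\om M=(\lb x.\om P)\om Q\to_\beta[\om Q/x]\om P\to_\beta^*\om N$, by Lemma
\ref{lem:trans}.

Case $\beta_\wedge$. We have
$\om M=\pair{\om{P_1}}{\om{P_2}}i\to_\beta\om{P_i}=\om N$.

Case $\beta_\vee$. By item 2 of Lemma \ref{lem:betaeta}, followed by Lemma
\ref{lem:trans}.

Cases $\eta_\supset$ and $\eta_\wedge$. One $\eta$-step at the root takes
$\om M$ to $\lb x.\om P\at x$, respectively to
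$\pair{\om P\at1}{\om P\at2}$. Apply item 1 of Lemma \ref{lem:betaeta}.

Case $\eta_\vee$. By item 3 of Lemma \ref{lem:betaeta}.

Case $\gamma$. Translated terms are tame by Lemma \ref{lem:guard}, and
$\om D\cdot\om E=\om{(D\cdot E)}$. Hence Lemma \ref{lem:comm} gives
\[
\om M=\om P\at[\om K]_{\om D}\at\om E
=\om P\at[\om K\at\om E]_{\om{(D\cdot E)}}=\om N.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}

It is observed in \cite{ESF25} that head $\beta$-steps are never collapsed by
the translation. This can also be read off the present proof. A $\beta$-step of
$\ipc$ is a \emph{head} step if it takes place in a context of the form
\[
H::=\Box\mid\lb x.H\mid\pair HN\mid\pair MH\mid\inj_i(H,A,B)\mid HN\mid H[K]_C.
\]

\begin{cor}\label{cor:head}
For a head $\beta$-step, the reduction given by Theorem \ref{thm:simulation}
can be chosen to contain at least one $\beta$-step.
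\end{cor}
\begin{proof}
By induction on $H$. The three reductions exhibited for root steps contain a
$\beta$-step. The clauses for abstractions, pairs and injections discard no
subterm. In the proof of Lemma \ref{lem:compat}, a $\beta$-step in $M$ gives at
least one $\beta$-step in $M\at U$, provided $U$ is not an index. This settles
$HN$. It also settles $H[K]_C$, because $M\at[K]_C$ is built by introductions
from one or more terms $M\at X$ or $M\at X\at N$.
\end{proof}

Corollary 2 of \cite{ESF25} is stated with $\to_\beta^+$ for all three rules,
but for $\beta_\vee$ one has to allow $\eta$-steps, as the simulation theorem
does. Indeed, for variables $a$ and $f$, the term
$\inj_1(a,A,B)[x.f,y.f]_{X\supset Y}$ reduces to $f$, while its translation is
an abstraction and cannot $\beta$-reduce to a variable.

Typing entered the proof only through the parenthetical remark in item 1 of
Lemma \ref{lem:betaeta}. Items 1 and 3 of Theorem \ref{thm:simulation} do not
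depend on that lemma, so they hold for untypable terms too. The same is true of
item 2, with the same proof, if the annotations on bound term variables are
disregarded. If these annotations are kept, the restriction to typable terms
cannot simply be dropped. The ill-typed term $\lb x^X.(\lb y^Y.y)x$
$\eta$-reduces to $\lb y^Y.y$. Its translation is a linear term with one
occurrence of $Y$, so it cannot reduce to $\om{(\lb y^Y.y)}$, which has two.

\section{Final remarks}\label{sec:final}

In \cite{ESF25}, abstractions and pairs are translated in $\eta$-expanded form
so that $@$ does not contract the redexes of the source proof. Lemma
\ref{lem:guard} shows that the same expansions make the translated terms tame,
and tameness is all that the commuting conversions require. Accordingly, item 3
of Theorem \ref{thm:simulation} remains true under any other compositional
translation of abstractions, pairs and injections that produces guarded terms.

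\end{document}
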